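\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Excitable systems with noise and delay: exact residence time statistics for an arbitrary delay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the exact stationary state of the two-state model of a noisy excitable
system with delayed feedback. Its equilibrium residence time density was known
only for delays of up to twice the pulse duration. We obtain this density, and the
joint density of any number of successive waiting times, in closed form for every
delay and for any dependence of the excitation rate on the phase of the delayed
pulse. The solution identifies the delay that changes the firing rate most and
explains incoherence maximization at all delays. In the range where the power
spectrum had been computed in a mean field approximation, we give it exactly.
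\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

An excitable system driven by noise emits pulses at random moments
\cite{Lind04}. If it forgets its past after every pulse, the pulse train is a
renewal process, and one residence time density (RTD) determines all of its
statistics \cite{Cox}. Delayed feedback of the Pyragas type \cite{Pyragas92} can
be used to control such oscillations \cite{Janson04}, but it also destroys the
renewal property. Discrete-state models with delay were therefore developed, both
for bistable \cite{TP01} and for excitable systems \cite{PSLS07,PJ08}.

In the model of Pototsky and Janson \cite{PJ08}, a pulse consists of an excursion
of duration $T_E$ and a refractory phase of duration $T_R$. The rate at which the
next pulse starts depends on the state $\tau$ time units earlier. These authors
derived an integral equation for the equilibrium RTD, which is the RTD averaged
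over histories. The dimension of the integral grows with $\tau$, and the equation
was solved for $\tau\le 2T_E+2T_R$, where it is one-dimensional. Outside the
renewal range $\tau\le T_E+2T_R$ the power spectrum was obtained only in a mean
field approximation.

Later work reached explicit results by removing one of the two sources of
difficulty. Vidybida, Kravchuk and Shchur found exact interval distributions for
neurons whose feedback line carries at most one impulse \cite{VK09,SV18}. Zheng
and Pikovsky allowed any number of pulses in the line, but neglected their
duration, so that pulses do not obstruct each other \cite{ZP18,ZP22}. To our
knowledge, no exact solution has been given when the line holds many pulses and
the refractory time is finite.

Here we give this solution. For every delay, the survival probability in the
waiting phase is a ratio of two values of one function, which obeys a linear
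delay equation and is given by a finite sum. The same function yields the joint
density of any number of waiting times. The results of \cite{PJ08} and
\cite{ZP18} for the interval distribution are recovered as special cases.

The derivation rests on a symmetry under time reversal. That a process with delay
can be reversible was shown by Kimizuka, Munakata and Rosinberg for coupled
bistable elements with suitably related rates \cite{KMR10}. Writing the
probability of a history as a Gibbs weight is a familiar device for probabilistic
cellular automata \cite{LMS90}. We show that for the excitable system the symmetry
holds without any relation between the rates, and that it leads to the stationary
state explicitly.

We then use the solution to study the firing rate, the correlation function, the
power spectrum and the coherence of spiking. All results are analytic and refer to
the two-state model. Its accuracy as a description of continuous systems was
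examined in \cite{PJ08}.

\section{The model}
\label{sec1}

\subsection{Two-state system with delayed feedback}

Let $t_j$ be the moments at which pulses start, and let
\[
L=T_E+T_R .
\]
The state variable is $s=+1$ for $t_j\le t<t_j+T_E$ and $s=-1$ otherwise. No new
pulse can start before $t_j+L$. At that moment the waiting phase begins, and the
waiting times are $\xi_j=t_j-t_{j-1}-L$. During a waiting phase a pulse starts
with the rate
\begin{equation}
\lambda(t)=p+\sum_{t_j<t} f(t-t_j-\tau).
\label{rate}
\end{equation}
Here $p>0$ is the rate without feedback. The function $f$ is bounded and piecewise
continuous, vanishes outside $[0,L)$, and satisfies $p+f\ge0$. We call the $j$-th
term of the sum the {\it echo} of pulse $j$. Since pulses are at least $L$ apart,
at most one echo acts at any time. We write
\[
F(y)=\int_{-\infty}^{y}f(v)\,dv,\qquad Q=F(L).
\]

The model of \cite{PJ08} has the {\it rectangular} echo
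\begin{equation}
f(y)=\begin{cases} q, & 0\le y<T_E,\\ 0, & \text{otherwise},\end{cases}
\label{box}
\end{equation}
with $q>-p$. It was pointed out in \cite{PJ08} that this choice cannot describe
linear feedback in the FitzHugh-Nagumo system, where a delayed refractory phase
also changes the rate. The general form (\ref{rate}) allows for such a change.

\subsection{An auxiliary function}

Define $\zeta=p\,e^{pL+Q}$ and a continuous function $Z$ by
\begin{equation}
\begin{array}{ll}
Z(x)=\exp[\,px-F(-x)], & x\le0,\\[2pt]
Z'(x)=\zeta\,Z(x-L), & x>0 .
\end{array}
\label{Z}
\end{equation}
It is positive and does not depend on $\tau$. Its logarithmic derivative $r=Z'/Z$
is nonnegative and satisfies
\begin{equation}
r(x)=\begin{cases} p+f(-x), & x<0,\\ \zeta\,Z(x-L)/Z(x), & x>0.\end{cases}
\label{r}
\end{equation}
We shall also need the identity
\begin{equation}
\int_{-\infty}^{x}Z(y)\,dy=\frac{Z(x+L)}{\zeta},\qquad x\ge -L .
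\label{intZ}
\end{equation}
Both sides equal $1/\zeta$ at $x=-L$, because $Z(y)=e^{py-Q}$ for $y\le-L$, and
their derivatives agree by Eq.~(\ref{Z}).

\section{Two-state model: analytic results}
\label{sec2}

Let $P_-(\xi)$ be the stationary probability that a waiting time exceeds $\xi$,
and let $\psi_-^{\rm eq}=-P_-'$ be the equilibrium RTD. We shall show that {\it for
every} $\tau\ge0$
\begin{equation}
P_-(\xi)=\frac{Z(\tau-L-\xi)}{Z(\tau-L)},\quad
\psi_-^{\rm eq}(\xi)=\frac{Z'(\tau-L-\xi)}{Z(\tau-L)} .
\label{main}
\end{equation}

\subsection{Small delay times: renewal process}

Let $\tau\le L$, and let the latest pulse start at $t=0$. The echoes of all
earlier pulses end by the time $\tau\le L$, before the waiting phase begins. The
waiting times are therefore independent. The rate after waiting for a time $\xi$
is $p+f(L+\xi-\tau)=r(\tau-L-\xi)$. Integrating it gives Eq.~(\ref{main}).

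\subsection{Large delay times: joint density of waiting times}
\label{sec2b}

Now let $\tau>L$. We first check that the stationary state is unique. We then
construct an auxiliary process, compute its distribution, and show that it
coincides with this state.

{\it Uniqueness.} At the moment $t_n$, a pulse of age $\tau$ or more can have no
further effect, since its echo ends by $t_n+L$. Let $H_n$ be the set of ages
$t_n-t_j$, $j<n$, that are less than $\tau$. The sequence $H_n$ is a Markov chain,
and $H_n$ determines the distribution of all subsequent waiting times. If
$\xi_{n+1}\ge\tau-L$, then $H_{n+1}$ is empty. Whatever $H_n$ is, this happens
with probability at least
\[
\varepsilon=\exp[-(\tau-L)\sup(p+f)]>0 .
\]
By Doeblin's theorem \cite{MT09}, a chain with this property has a unique
invariant distribution and approaches it within $(1-\varepsilon)^n$ in total
variation. Averages along a realization converge to the invariant averages. The
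stationary RTD is thus the equilibrium RTD as defined in \cite{PJ08}. Similar
regenerations have been used for Hawkes processes \cite{CGMT20}.

{\it The auxiliary process.} Start with a pulse at $t_0=0$. Keep the dead time $L$
after each pulse, but replace Eq.~(\ref{rate}) by
\begin{equation}
\lambda^*(t)=r(\tau-t)+\sum_{j\ge1}f(t-t_j-\tau).
\label{aux}
\end{equation}
For $t<\tau$ the sum vanishes, and the deterministic rate $r(\tau-t)$ takes the
place of the unknown history. For $t>\tau$, Eq.~(\ref{r}) gives
\begin{equation}
\lambda^*(t)=p+\sum_{j\ge0}f(t-t_j-\tau),
\label{aux2}
\end{equation}
which is the original rule.

Let $\Phi_n(\xi_1,\dots,\xi_n)$ be the joint density of the first $n$ waiting
times of this process, and put $t_{ij}=t_i-t_j$. The density is the product of the
rates $\lambda^*(t_i)$ and of the exponential of minus the integral of $\lambda^*$
over the waiting phases. These phases make up the interval $[L,t_n+L]$ with the
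intervals $[t_i,t_i+L]$, $1\le i\le n$, removed. Hence
\begin{equation}
\Phi_n=e^{-\int_L^{t_n+L}\lambda^*dt}\,
\prod_{i=1}^{n}\lambda^*(t_i)\,e^{\int_{t_i}^{t_i+L}\lambda^*dt},
\label{lik}
\end{equation}
where $\lambda^*$ is given at all times by Eq.~(\ref{aux}) with $1\le j\le n$.

Consider first the term $r(\tau-t)$ in the integrals. In the first exponential it
produces $Z(\tau-L-t_n)/Z(\tau-L)$. In the $i$-th factor of the product it
produces $Z(\tau-t_i)/Z(\tau-t_i-L)$. We claim that
\begin{multline}
\lambda^*(t_i)\,\frac{Z(\tau-t_i)}{Z(\tau-t_i-L)}\\
=\zeta\,e^{-F(t_i-\tau)}\prod_{j=0}^{i-1}\Big[1+\frac{f(t_{ij}-\tau)}{p}\Big].
\label{key}
\end{multline}

{\it Case 1:} $t_i<\tau$. All values of $f$ and $F$ on the right vanish, and
$\lambda^*(t_i)=r(\tau-t_i)$. Both sides equal $\zeta$ by Eq.~(\ref{r}).

{\it Case 2:} $t_i>\tau$. By Eq.~(\ref{Z}) the ratio on the left is
$\exp[pL+Q-F(t_i-\tau)]$. At most one term of the sum in Eq.~(\ref{aux2}) is
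nonzero, so $\lambda^*(t_i)$ is $p$ times the product on the right. This proves
Eq.~(\ref{key}).

Next consider the echo of pulse $j\ge1$ in the integrals of Eq.~(\ref{lik}). As
$\tau>L$, it vanishes before $t_j+L$, and its total contribution to the exponent is
\[
-F(t_{nj}-\tau+L)+\sum_{i=j+1}^{n}\big[F(t_{ij}-\tau+L)-F(t_{ij}-\tau)\big].
\]
For $j=n$ this is zero. For $j<n$ the first term cancels $F(t_{ij}-\tau+L)$ with
$i=n$. Collecting all factors, we obtain
\begin{multline}
\Phi_n=\zeta^{n}\,\frac{Z(\tau-L-t_{n0})}{Z(\tau-L)}
\prod_{0\le j<i\le n}\gamma(t_{ij}-\tau)\\
\times\prod_{1\le j<i\le n-1}e^{F(t_{ij}-\tau+L)},
\label{joint}
\end{multline}
where $\gamma(y)=[1+f(y)/p]\,e^{-F(y)}$.

{\it Time reversal.} The expression (\ref{joint}) involves only the total length
$t_{n0}$, the distances between all pulses, and the distances between the interior
pulses $1,\dots,n-1$. None of these three is changed by the reflection
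$t_i\to t_n-t_{n-i}$. Therefore
\begin{equation}
\Phi_n(\xi_1,\dots,\xi_n)=\Phi_n(\xi_n,\dots,\xi_1).
\label{rev}
\end{equation}
By construction, integrating $\Phi_{n+1}$ over its {\it last} argument gives
$\Phi_n$. By Eq.~(\ref{rev}), integrating over its {\it first} argument gives
$\Phi_n$ as well. The waiting times of the auxiliary process thus form a
stationary sequence.

Choose an integer $n_0$ with $n_0L\ge\tau$. For $n\ge n_0$ we have $t_n\ge\tau$,
so by Eq.~(\ref{aux2}) the history $H_n$ of the auxiliary process evolves by the
original rule. Moreover, $H_n$ is a fixed function of the last $n_0$ waiting
times, so its distribution does not depend on $n$. It must be the unique invariant
distribution. The waiting times after $t_{n_0}$ are then those of the original
model in its stationary state, and by stationarity their joint densities are the
$\Phi_n$.

We conclude that {\it Eq.~(\ref{joint}) is the stationary joint density of $n$
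successive waiting times, and the stationary pulse train is time reversible.} The
first waiting time of the auxiliary process is governed by the rate
$r(\tau-L-\xi)$, which proves Eq.~(\ref{main}) for $\tau>L$. The distribution of
histories, over which the integral equation of \cite{PJ08} averages, is given by
$\Phi_{n_0}$.

\subsection{Equilibrium RTD in closed form}
\label{sec2c}

Put $E(x)=0$ for $x<0$ and
\begin{equation}
E(x)=\sum_{0\le n\le x/L}\frac{\zeta^n(x-nL)^n}{n!},\qquad x\ge0 .
\label{E}
\end{equation}
This is the grand partition function of hard rods of length $L$ and activity
$\zeta$ on a segment of length $x$ \cite{Tonks36}. It satisfies $E(0)=1$ and
$E'(x)=\zeta E(x-L)$ for $x>0$. Variation of constants in Eq.~(\ref{Z}) gives, for
$x\ge0$,
\begin{equation}
Z(x)=E(x)+p\int_0^L E(x-y)\,e^{py+Q-F(L-y)}\,dy .
\label{Zsol}
\end{equation}

For the rectangular echo $Q-F(L-y)=q\max(y-T_R,0)$, and the integral is
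elementary. Let $g_n(a,y)=0$ for $y\le0$, and for $y>0$ let
\begin{align*}
g_n(a,y)&=\int_0^y\frac{(y-v)^n}{n!}\,e^{av}dv\\
&=a^{-n-1}\Big[e^{ay}-\sum_{k=0}^{n}\frac{(ay)^k}{k!}\Big].
\end{align*}
With $x_n=x-nL$ we find
\begin{align}
Z(x)={}&E(x)+\sum_{0\le n\le x/L}\zeta^n\Big\{p\,g_n(p,x_n)\nonumber\\
&+p\,e^{pT_R}\big[g_n(p+q,x_n-T_R)-g_n(p,x_n-T_R)\big]\nonumber\\
&-\zeta\,g_n(p+q,x_n-L)\Big\}.
\label{Zbox}
\end{align}
Equations (\ref{main}) and (\ref{Zbox}) give the equilibrium RTD of the model of
\cite{PJ08} for all delays as a finite sum of exponentials and polynomials.

As a check, take $\tau=L+T_R+\delta$ with $0<\delta\le T_E$. Only $n=0$
contributes, and
\[
Z(\tau-L)=e^{pT_R}\,\frac{q+p\,e^{(p+q)\delta}}{p+q}.
\]
With $\eta=e^{-(p+q)\delta}$ and $A=p(p+q)/(p+q\eta)$, Eq.~(\ref{main}) becomes
\begin{equation}
\frac{\psi_-^{\rm eq}}{A}=
\begin{cases}
e^{-(p+q)\xi}, & \xi<\delta,\\
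e^{-q\delta-p\xi}, & \delta<\xi<\delta+T_R,\\
\frac{p+q}{p}\,e^{qT_R-(p+q)\xi}, & \delta+T_R<\xi<\delta+L,\\
e^{-q(\delta+T_E)-p\xi}, & \xi>\delta+L .
\end{cases}
\label{old}
\end{equation}
This is the solution found in \cite{PJ08}.

As a second check, let $f\ge0$ and $L\to0$ at fixed $Q$. Then $\zeta\to pe^Q$,
while $Z(x)\to e^{\zeta x}$ for $x>0$ and $Z(x)\to e^{px-Q}$ for $x<0$. Hence
$P_-\to e^{-\zeta\xi}$ for $\xi<\tau$ and $P_-\to e^{-\zeta\tau-Q-p(\xi-\tau)}$ for
$\xi>\tau$. This is the distribution of \cite{ZP18}, in which a pulse induces a
follower with probability $1-e^{-Q}$.

\subsection{Control of the firing rate}
\label{sec2d}

Denote the mean waiting time at delay $\tau$ by $\theta(\tau)$. Equations
(\ref{intZ}) and (\ref{main}) give
\begin{equation}
\theta(\tau)=\frac{Z(\tau)}{\zeta\,Z(\tau-L)} .
\label{theta}
\end{equation}
The firing rate is $\rho=1/(L+\theta)$, and $\langle s\rangle=2\rho T_E-1$.

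For $\tau>0$ we have $\theta=1/r$. Logarithmic differentiation of
Eq.~(\ref{theta}) then shows that the dependence on the delay obeys a closed
equation,
\begin{equation}
\frac{d\theta(\tau)}{d\tau}=1-\frac{\theta(\tau)}{\theta(\tau-L)},\qquad \tau>L,
\label{dde}
\end{equation}
in which the rates $p$ and $f$ do not appear.

Suppose that $\theta\le b$ on $[\tau_0-L,\tau_0]$, where $\tau_0\ge L$. On
$[\tau_0,\tau_0+L]$, Eq.~(\ref{dde}) gives
$(\theta-b)'\le-(\theta-b)/\theta(\tau-L)$, so $\theta\le b$ there too. The same
argument applies to lower bounds. By induction,
\begin{equation}
\min_{[0,L]}\theta\le\theta(\tau)\le\max_{[0,L]}\theta
\qquad\text{for all }\tau\ge0 .
\label{maxp}
\end{equation}
Thus every firing rate that can be reached with some delay can be reached with a
delay of at most $L$.

For the rectangular echo, $\theta=1/p$ on $[0,T_R]$, and on $[T_R,L]$
\[
\theta(\tau)=\frac1p-\frac{q}{p(p+q)}\Big[1-e^{-(p+q)(\tau-T_R)}\Big].
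\]
This is monotonic. Hence {\it the effect of feedback on the firing rate is
greatest at $\tau=T_E+T_R$}, for either sign of $q$. The extremum of
$\langle s\rangle$ found at this delay in \cite{PJ08} is the global one.

\subsection{The limit of long delay}
\label{sec2e}

The Laplace transform of $Z$ on $x>0$ is
\[
\tilde Z(\sigma)=\frac{1+\zeta e^{-\sigma L}\int_{-L}^0Z(x)e^{-\sigma x}dx}
{\sigma-\zeta e^{-\sigma L}} .
\]
The denominator has one real zero,
\begin{equation}
\nu=\frac1L\,W_0\big(pL\,e^{pL+Q}\big),
\label{nu}
\end{equation}
where $W_0$ is the principal branch of the Lambert function \cite{Corless96}. Every
zero satisfies $|\sigma|e^{L\,{\rm Re}\,\sigma}=\nu e^{\nu L}$, so all the others
have ${\rm Re}\,\sigma<\nu$.

For a linear retarded equation, each right half-plane contains finitely many such
zeros. If none lies on the line ${\rm Re}\,\sigma=a$, the solution is the sum of
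the residues of $e^{\sigma x}\tilde Z(\sigma)$ to the right of this line, plus
$O(e^{ax})$ \cite{BC63}. Therefore, up to exponentially small relative errors,
\begin{equation}
Z(x)\simeq Ce^{\nu x},\qquad E(x)\simeq\frac{e^{\nu x}}{1+\nu L},
\label{asym}
\end{equation}
where $C=[1+\nu\int_{-L}^0Z(x)e^{-\nu x}dx]/(1+\nu L)>0$.

For fixed $\xi_1,\dots,\xi_n$ and large $\tau$, both products in
Eq.~(\ref{joint}) equal one, and
\[
\Phi_n\to\zeta^ne^{-\nu t_{n0}}=\prod_{i=1}^n\nu e^{-\nu\xi_i}.
\]
Also $\theta\to1/\nu$. On time scales shorter than the delay, the pulse train
becomes a renewal process with dead time $L$ and constant rate $\nu$. This rate
depends on the echo only through its area $Q$.

\section{Power spectrum beyond the mean field approximation}
\label{sec3}

Let $m(t)$ be the density of pulses at time $t>0$, given a pulse at $t_0=0$. The
covariance of $s$ is
\[
K(t)=4\rho\Big\{\Delta(t)+\int\Delta(y)\,[m(|t-y|)-\rho]\,dy\Big\},
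\]
where $\Delta(y)=\max(T_E-|y|,0)$. Its Fourier transform at $\omega\ne0$ is
\begin{equation}
S(\omega)=\frac{16\rho\sin^2(\omega T_E/2)}{\omega^2}\,
\big[1+2\,{\rm Re}\,G(i\omega)\big].
\label{S}
\end{equation}
Here $G(\sigma)=\sum_{n\ge1}\langle e^{-\sigma t_n}\rangle$ is the Laplace
transform of $m$, and $G(i\omega)$ is its limit from ${\rm Re}\,\sigma>0$. The mean
field approximation of \cite{PJ08} evaluates $G$ as if the waiting times were
independent with density $\psi_-^{\rm eq}$.

\subsection{Correlations for an arbitrary delay}

Let $\tau>L$ and $t_n=t<\tau+L$. Every pair of pulses other than $(0,n)$ then has
$t_{ij}<\tau$, and every interior pair has $t_{ij}<\tau-L$. Comparing
Eq.~(\ref{joint}) with its case $n=1$ gives
\[
\Phi_n=\zeta^{n-1}\psi_-^{\rm eq}(t-L).
\]
The waiting times with a given sum $t-nL$ fill a simplex of volume
$(t-nL)^{n-1}/(n-1)!$. Summing over $n$, we obtain
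\begin{equation}
m(t)=\psi_-^{\rm eq}(t-L)\,E(t-L),\qquad L<t<\tau+L .
\label{m}
\end{equation}
Together with $m=0$ for $t<L$, this determines $K(t)$ for $|t|\le\tau+T_R$, a range
that includes the peak or dip at $t\approx\tau$.

Equation (\ref{m}) also measures the error of the mean field approximation. At
$t=\tau$ the exact $m(t)$ jumps by
\[
f(0+)\,\frac{E(\tau-L)}{Z(\tau-L)}
\;\xrightarrow{\ \tau\to\infty\ }\;\frac{f(0+)}{C(1+\nu L)} .
\]
In the approximation, $m$ is a sum of convolution powers of
$\psi_-^{\rm eq}(t-L)$. All but the first are continuous, so the jump is only
$f(0+)/Z(\tau-L)$. The approximation thus underestimates it by the factor
$E(\tau-L)$, which grows exponentially with the delay.

\subsection{Exact spectrum for $\tau\in[T_E+2T_R;\,2T_E+2T_R]$}

We now take the rectangular echo and $\tau=L+T_R+\delta$, $0<\delta\le T_E$. This
is the range in which the mean field spectrum was computed in \cite{PJ08}.

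If the previous waiting time was $u$, the echo of the previous pulse acts during
the first $v=\max(\delta-u,0)$ time units of the current waiting phase. Older
pulses have no effect. After a wait of length $\delta$ the rate no longer depends
on $v$: it equals $p$ for a time $T_R$, then $p+q$ for a time $T_E$, and $p$
afterwards. With $c=p+q+\sigma$, the density of this remaining wait has the
Laplace transform
\[
\chi(\sigma)=\frac{p}{p+\sigma}
+\frac{q\sigma\,e^{-(p+\sigma)T_R}}{c\,(p+\sigma)}\big(1-e^{-cT_E}\big).
\]

Let $Y(v)=\sum_{n\ge0}\langle e^{-\sigma t_n}\,|\,v\rangle$ for $0\le v\le\delta$.
Conditioning on the first waiting time gives $Y=\alpha+\beta$, where
\begin{align}
\alpha(v)&=1+(p+q)e^{-\sigma L}\int_0^ve^{-c\xi}\,Y(\delta-\xi)\,d\xi,\nonumber\\
\beta(v)&=e^{-\sigma L-qv}\Big[p\int_v^\delta e^{-(p+\sigma)\xi}\,Y(\delta-\xi)\,d\xi
\nonumber\\
&\qquad\qquad\qquad+e^{-(p+\sigma)\delta}\chi\,Y(0)\Big].
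\label{int}
\end{align}
For ${\rm Re}\,\sigma\ge0$, the linear operator acting on $Y$ here has supremum
norm at most $\max_v[1-e^{-qv-p\delta}(1-|\chi|)]$. This is less than one if
$\sigma\ne0$, since then $|\chi|<1$. The bounded solution is therefore unique, and
it is continuous in $\sigma$ up to the points $\sigma=i\omega\ne0$.

In the stationary state the first waiting time has the density (\ref{old}). It
exceeds $\delta$ with probability $(p+q)\eta/(p+q\eta)$. Hence
\begin{align}
G&=Ae^{-\sigma L}\int_0^\delta e^{-c\xi}\,Y(\delta-\xi)\,d\xi
+\frac{(p+q)\eta\,e^{-\sigma(L+\delta)}}{p+q\eta}\,\chi Y(0)\nonumber\\
&=\frac{p\,[\alpha(\delta)-1]+(p+q)\,\beta(\delta)}{p+q\eta}.
\label{G1}
\end{align}

It remains to solve Eqs.~(\ref{int}). They are equivalent to
\begin{align*}
\alpha'(v)&=(p+q)\,e^{-\sigma L-cv}\,Y(\delta-v),\\
\beta'(v)&=-q\beta(v)-p\,e^{-\sigma L-cv}\,Y(\delta-v),
\end{align*}
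with the boundary conditions
\begin{equation}
\alpha(0)=1,\quad \beta(\delta)=\Gamma\,Y(0),\quad
\Gamma=e^{-\sigma L-c\delta}\chi .
\label{bc}
\end{equation}
Let $\bm w=(\alpha,\beta)^{\rm T}$ and $\bm a(x)=e^{cx/2}\bm w(\delta/2+x)$. Then
$\bm a'(x)=M\bm a(x)+N\bm a(-x)$ with the constant matrices
\[
M=\begin{pmatrix}\frac c2&0\\0&\frac c2-q\end{pmatrix},\quad
N=e^{-\sigma L-c\delta/2}\begin{pmatrix}p+q&p+q\\-p&-p\end{pmatrix}.
\]
The even and odd parts of $\bm a$ obey $\bm a_e'=(M-N)\bm a_o$ and
$\bm a_o'=(M+N)\bm a_e$, with $\bm a_o(0)=0$. Put $B=(M-N)(M+N)$. Solving this
system gives $\bm w(\delta)=X_+\bm a(0)$ and $\bm w(0)=X_-\bm a(0)$, where
\[
X_\pm=e^{\mp c\delta/4}\Big[\cosh\frac{\delta\sqrt B}{2}
\pm(M+N)\frac{\sinh(\delta\sqrt B/2)}{\sqrt B}\Big].
\]
Both matrix functions are power series in $B$, so no choice of square root is
involved.

Define the row vector $(b_1,b_2)=(0,1)X_+-\Gamma\,(1,1)X_-$. The second condition
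in Eq.~(\ref{bc}) makes $\bm a(0)$ proportional to $\bm d=(b_2,-b_1)^{\rm T}$, and
the first fixes the factor. Equation (\ref{G1}) becomes
\begin{equation}
G(\sigma)=\frac{1}{p+q\eta}
\left[\frac{(p,\;p+q)\,X_+\bm d}{(1,0)\,X_-\bm d}-p\right].
\label{G}
\end{equation}
The denominator $(1,0)X_-\bm d$ is the determinant of the two conditions
(\ref{bc}). It cannot vanish, since Eqs.~(\ref{int}) would otherwise have a
nonzero homogeneous solution.

Equations (\ref{S}) and (\ref{G}) give the exact power spectrum. At $\delta=0$
they reduce to the renewal result $G=\Gamma/(1-\Gamma)$, as they should.

\section{Incoherence maximization due to delay}
\label{sec4}

The irregularity of spiking is measured by the coefficient of variation
\[
R=\frac{\sqrt{\langle\xi^2\rangle-\theta^2}}{L+\theta},
\]
which equals one for a Poisson process. A maximum of $R$ as a function of the
noise strength $D$ is called incoherence maximization \cite{Lind04}. In
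\cite{PJ08} it was observed for positive but not for negative feedback, at delays
up to $2L$. We can now treat all delays.

Since $\langle\xi^2\rangle=2\int_0^\infty d\xi\int_\xi^\infty P_-(\xi')\,d\xi'$,
Eqs.~(\ref{intZ}) and (\ref{main}) give
\begin{align}
\langle\xi^2\rangle
&=\frac{2\theta(\tau)}{Z(\tau)}\Big[\frac1p+\int_0^\tau Z(x)\,dx\Big]\nonumber\\
&=\frac{2\,[Z(\tau+L)-Z(L)+\zeta/p]}{\zeta^2Z(\tau-L)} .
\label{second}
\end{align}
Together with Eq.~(\ref{theta}), this is a closed formula for $R$.

The inner integral can also be written as $P_-(\xi)\,\theta(\max(\tau-\xi,0))$,
where $\theta(0)=1/p$. By Eq.~(\ref{maxp}) it follows that
$\langle\xi^2\rangle\le2\theta(\tau)\theta_{\max}$, with
$\theta_{\max}=\max_{[0,L]}\theta$. Consequently,
\begin{equation}
R<1\qquad\text{whenever}\qquad\theta_{\max}\le\theta(\tau)+L,
\label{crit}
\end{equation}
because the variance is then at most $\theta^2+2\theta L$.

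\subsection{Negative feedback}

Let $f\le0$. For a delay in $[0,L]$, the rate never exceeds $p$, and it equals $p$
once the wait has lasted $L$. Hence $1/p\le\theta\le1/p+L$ on $[0,L]$. By
Eq.~(\ref{maxp}) the same bounds hold for all delays, and the condition in
Eq.~(\ref{crit}) is met. Thus {\it with negative feedback $R<1$ for every delay and
every noise strength}. In particular, $R$ has no maximum above the Poisson level.

\subsection{Positive feedback}

Let $f\ge0$. Then $\theta_{\max}=1/p$, and Eq.~(\ref{crit}) gives $R<1$ whenever
$pL\ge1$.

For weak noise, let $\epsilon=\sup(p+f)\to0$ at fixed $\tau$ and $L$. On bounded
intervals $Z(x)=1+px-F(-x)+O(\epsilon^2)$. Put $Q_\tau=Q-F(L-\tau)$, which is the
area of the part of the echo that arrives after the dead time of its own pulse.
Equations (\ref{theta}) and (\ref{second}) give $p\theta=1-Q_\tau+O(\epsilon^2)$
and $\langle\xi^2\rangle/\theta^2=2(1+Q_\tau)+O(\epsilon^2)$. Therefore
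\begin{equation}
R^2=1+2\,(Q_\tau-pL)+O(\epsilon^2).
\label{weak}
\end{equation}
For the rectangular echo and $\tau>T_R$, we have $Q_\tau=q\min(\tau-T_R,T_E)$.

Suppose that $p$ and $q>0$ depend continuously on $D$, and that $q\to0$ and
$p/q\to0$ as $D\to0$. These limits hold for the Kramers rates of \cite{PJ08},
because positive feedback lowers the barrier. Suppose also that $pL\ge1$ at some
noise strength $D_1$. By Eq.~(\ref{weak}), $R$ tends to one from above as $D\to0$,
whereas $R(D_1)<1$. Hence {\it for every $\tau>T_R$ the coefficient of variation
has a maximum, greater than one, at some $D\in(0,D_1)$}. For $\tau\le T_R$ the
feedback has no effect, so this range of delays cannot be enlarged.

The order of the limits matters here. At fixed $D$, Eqs.~(\ref{asym}) and
(\ref{second}) give $R\to1/(1+\nu L)<1$ as $\tau\to\infty$. The region where $R>1$
therefore leaves any given noise strength behind as the delay grows.

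\section{Conclusion}
\label{concl}

We have determined the stationary state of the two-state excitable system with
delayed feedback for an arbitrary delay and an arbitrary echo no longer than one
pulse. The joint density of the waiting times is given by Eq.~(\ref{joint}) and is
invariant under time reversal. The equilibrium RTD, previously known for
$\tau\le2T_E+2T_R$, is given for all delays by Eqs.~(\ref{main}) and (\ref{Zsol}).

The mean waiting time obeys the delay equation (\ref{dde}), which shows that no
delay longer than $T_E+T_R$ can extend the range of firing rates. Negative feedback
always keeps the coefficient of variation below one. Positive feedback with
Kramers rates produces incoherence maximization at every delay at which it acts,
provided that strong noise makes $1/p$ no longer than the pulse.

The correlation function is known exactly up to the lag $\tau+T_R$ for every
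delay. For the rectangular echo, Eq.~(\ref{G}) and renewal theory together give
the exact power spectrum for $\tau\le2T_E+2T_R$. At longer delays the spectrum is
determined by Eq.~(\ref{joint}), but we have not reduced it to a closed form.

\end{document}
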